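\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=145mm,textheight=215mm,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Dupin hypersurfaces of constant mean curvature]{CLOSED PROPER DUPIN HYPERSURFACES\\
OF CONSTANT MEAN CURVATURE IN THE UNIT SPHERE}
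\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every closed proper Dupin hypersurface of constant mean
curvature in the unit sphere is isoparametric. This settles the strong form
of Chern's conjecture for proper Dupin hypersurfaces, including the case of
six principal curvatures left undecided by Miyaoka's theorem, and it needs no
hypothesis on the scalar curvature. The mean curvature may be replaced by any
strictly increasing function of the principal curvatures. As a consequence,
a closed minimal proper Dupin submanifold of higher codimension is a focal
submanifold of an isoparametric hypersurface. The proof adds one sharp
inequality for each principal distribution and uses no classification.
\end{abstract}
\maketitle

\section{Introduction}

Chern's conjecture, in its strong form, predicts that a closed minimal
hypersurface $M^n$ of the unit sphere $S^{n+1}$ with constant scalar
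curvature is isoparametric, that is, has constant principal curvatures. The
original question appears in \cite[Problem~105]{Yau}. For $n=3$ the
conjecture holds by work of Peng and Terng \cite{PengTerng}, de Almeida and
Brito \cite{AlmeidaBrito}, and Chang \cite{Chang}. Results in higher
dimensions, under further curvature hypotheses, can be found in
\cite{TangYanChern,HeXuZhao,GeLiuLuoYan,ChengChenLi}.

A hypersurface is \emph{proper Dupin} if its distinct principal curvatures
$\kappa_1>\cdots>\kappa_g$ have constant multiplicities $m_1,\ldots,m_g$ and
each $\kappa_i$ is constant along its own principal distribution $E_i$.
Thorbergsson \cite{Thorbergsson} proved that a closed embedded proper Dupin
hypersurface is taut and has $g\in\{1,2,3,4,6\}$, as M\"unzner
\cite{MunznerI,MunznerII} had shown for isoparametric hypersurfaces. The
class is nevertheless much larger than the isoparametric one. It contains all
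hypersurfaces obtained from isoparametric ones by Lie sphere transformations
\cite{Pinkall}. For $g=4$ and $g=6$ it also contains the examples of Pinkall
and Thorbergsson \cite{PinkallThorbergsson} and of Miyaoka and Ozawa
\cite{MiyaokaOzawa}, which do not arise in this way. See \cite{Cecil} for a
survey.

Miyaoka \cite[Theorem~1.1]{MiyaokaChern} recently studied Chern's conjecture
in this class. She proved that a closed embedded proper Dupin hypersurface of
constant mean curvature is isoparametric in each of the following cases:
\begin{itemize}
\item $g\le3$;
\item $g=4$, and the scalar curvature is constant;
\item $g=4$ or $g=6$, and all Lie curvatures (the cross-ratios of the
principal curvatures) are constant.
\end{itemize}
This theorem does not decide Chern's conjecture for $g=6$. Nor does it decide
whether constant mean curvature alone suffices for $g=4$ or $g=6$.

Our first theorem answers both questions. All hypersurfaces below are smooth,
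connected and immersed, and a \emph{closed} one is compact and has no
boundary. After passing to a double cover if necessary, we fix a unit normal
$\nu$, with shape operator $A$ and mean curvature $H=\tr A/n$.

\begin{theorem}\label{thm:cmc}
Every closed proper Dupin hypersurface of constant mean curvature in
$S^{n+1}$ is isoparametric. In particular, the strong form of Chern's
conjecture holds for all proper Dupin hypersurfaces.
\end{theorem}

Only the monotonicity of $H$ in the principal curvatures is used. We call a
function $W$ on a subset of $\R^g$ \emph{strictly increasing} if $W(a)>W(b)$
whenever $a\ne b$ and $a_i\ge b_i$ for all $i$.

\begin{theorem}\label{thm:two-point}
Let $M^n$ be a closed proper Dupin hypersurface of $S^{n+1}$ which is not
isoparametric. Then there are points $p,q\in M$ such that
\begin{equation}\label{eq:two-point}
 \kappa_i(q)\ge\kappa_i(p)\qquad(1\le i\le g),
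\end{equation}
with strict inequality for at least one $i$. Consequently, a closed proper
Dupin hypersurface on which a strictly increasing function
$W(\kappa_1,\ldots,\kappa_g)$ is constant is isoparametric.
\end{theorem}

Both theorems come from a sharp estimate that involves no curvature equation.
Write
\begin{equation}\label{eq:radii}
 \kappa_i=\cot\theta_i,\qquad 0<\theta_1<\cdots<\theta_g<\pi,
 \qquad \theta_{i+g}=\theta_i+\pi\quad(i\in\Z).
\end{equation}
A \emph{chord} from $q$ to $p$ is a unit speed geodesic segment of $S^{n+1}$,
of positive length, which starts at $q$ with velocity $\nu(q)$ and ends at
$p$ with velocity $\nu(p)$. It need not be minimizing, and it may cross $M$.

\begin{theorem}\label{thm:chord}
Let $M^n$ be a closed proper Dupin hypersurface of $S^{n+1}$ with $g\ge2$.
Then $M$ has a shortest chord. If such a chord runs from $q$ to $p$ and has
length $\ell$, then
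\begin{equation}\label{eq:chord-main}
 \theta_{i+1}(q)-\theta_i(p)\le\frac\ell2
 \le\min_M(\theta_{i+1}-\theta_i)\qquad\text{for every }i\in\Z.
\end{equation}
Moreover, $\ell\le2\pi/g$, and equality holds if and only if $M$ is
isoparametric.
\end{theorem}

The estimate also gives a quantitative form of Theorem~\ref{thm:cmc}: the
oscillation of $H$ controls the error in M\"unzner's formula
$\theta_j-\theta_i=(j-i)\pi/g$.

\begin{corollary}\label{cor:quantitative}
Let $M^n$ be a closed proper Dupin hypersurface of $S^{n+1}$, and let
$m=\min_i m_i$. At every point of $M$,
\[
 \Bigl|\theta_j-\theta_i-\frac{(j-i)\pi}{g}\Bigr|
 \le\frac nm\Bigl(\max_MH-\min_MH\Bigr)
 \qquad(1\le i<j\le g).
\]
\end{corollary}

The Dupin condition is automatic for a principal curvature of constant
multiplicity at least two. We therefore obtain the following statement. For
minimal hypersurfaces with $g=2$ it goes back to Otsuki \cite{Otsuki}, and in
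the cases listed above it is due to Miyaoka \cite{MiyaokaChern}.

\begin{corollary}\label{cor:multiple}
A closed hypersurface of constant mean curvature in $S^{n+1}$ whose principal
curvatures have constant multiplicities, all at least two, is isoparametric.
\end{corollary}

A closed submanifold of codimension at least two is called proper Dupin if
its tubes of small radius are proper Dupin hypersurfaces. The focal
submanifolds of isoparametric hypersurfaces have this property and are
minimal \cite{MunznerI}. Theorem~\ref{thm:two-point} gives the converse.

\begin{corollary}\label{cor:focal}
Let $N$ be a closed connected immersed proper Dupin submanifold of $S^{n+1}$,
with $1\le\dim N\le n-1$. If $N$ is minimal, then its image is a focal
submanifold of an isoparametric hypersurface.
\end{corollary}

Theorem~\ref{thm:cmc} is false locally, and Theorem~\ref{thm:two-point} is
false for closed Dupin hypersurfaces whose multiplicities are allowed to
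vary; see Examples~\ref{ex:local} and~\ref{ex:nonproper}. Our method
therefore leaves the following question unanswered.

\begin{question}
Is every closed taut hypersurface of constant mean curvature in $S^{n+1}$
isoparametric?
\end{question}

The plan of the proof resembles that of Ge and Yang \cite{GeYang}. To find the
Dirac spectral gap of an isoparametric hypersurface, they work on each
complete curvature sphere, pass to $M$ through the focal map, and add the
resulting $g$ sharp inequalities. This treats all values of $g$ and all
multiplicities at once. We use no spinors, but the same three steps apply to
our problem, as a first-order computation suggests. Deform an isoparametric
hypersurface through proper Dupin hypersurfaces with the same multiplicities,
with normal speed $\phi$. On a leaf of $E_i$, the function $\phi$ is the sum
of the constant $\dot\kappa_i/(1+\kappa_i^2)$ and a first spherical harmonic.
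Integrating leaf by leaf as in \cite[\S4]{GeYang} and adding, one finds
\[
 n\int_M\phi\dot H
 =\sum_{i=1}^g\frac{m_i}{1+\kappa_i^2}\int_M\dot\kappa_i^2 .
\]
Thus $\dot H=0$ forces every $\dot\kappa_i$ to vanish. This computation is
only heuristic and is not used below. On a general Dupin hypersurface the
focal maps do not have constant Jacobians, and we replace the integral
inequalities by inequalities for distances.

Section~\ref{sec:leaves} identifies each curvature leaf with a full sphere of
directions at its focal point. As in \cite[\S3]{GeYang}, it is essential that
a one-dimensional leaf traverses its circle exactly once.
Section~\ref{sec:focal} uses the focal maps to prove one global inequality
for each $i$. Section~\ref{sec:chords} applies these inequalities to a
shortest chord and adds them, and Section~\ref{sec:rigidity} deduces the
rigidity statements.

Three ideas have earlier sources. For $i=0$ and embedded $M$, the
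decomposition of the sphere in Proposition~\ref{prop:time} is that of
M\"unzner and Thorbergsson \cite{MunznerII,Thorbergsson}; see also
\cite{GroveHalperin}. The comparison of principal curvatures at points of a
common normal geodesic is due to Miyaoka \cite{Miyaoka84,Miyaoka89,
MiyaokaChern}. She works with a polygon of $2g$ such points, which she
obtains for $g\ge4$ from her additional hypotheses, whereas we need only the
two ends of a chord. Finally, the comparison with the smallest gap in
\eqref{eq:chord-main} is modeled on the proof of M.~Riesz's theorem that
differentiation does not decrease the smallest gap between the zeros of a
real-rooted polynomial \cite{Stoyanoff}.

\section{Preliminaries}\label{sec:prelim}

Background on Dupin hypersurfaces can be found in
\cite[Chapter~2]{CecilRyan}. Let $x:M^n\to S^{n+1}\subset\R^{n+2}$ be a
closed proper Dupin hypersurface with unit normal $\nu$. We identify tangent
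vectors with their images under $dx$, so that $A=-d\nu$. The functions
$\kappa_i$ and the distributions $E_i=\ker(A-\kappa_i\Id)$ are smooth, and
\begin{equation}\label{eq:dupin}
 d\theta_i(X)=0\qquad(X\in E_i).
\end{equation}
If $g=1$, then \eqref{eq:dupin} says that $M$ is isoparametric. In
Sections~\ref{sec:prelim}--\ref{sec:chords} we assume $g\ge2$. We extend the
indices to $\Z$ by \eqref{eq:radii}, $E_{i+g}=E_i$ and $m_{i+g}=m_i$. Then
\begin{equation}\label{eq:gaps}
 \theta_0<0<\theta_1,\qquad 0<\theta_{i+1}-\theta_i<\pi,\qquad
 \sum_{i=1}^g(\theta_{i+1}-\theta_i)=\pi .
\end{equation}
The spherical distance and exponential map are denoted by $\dist$ and $\exp$.

The normal geodesic at $p\in M$ is
\[
 \gamma_p(t)=\cos t\,x(p)+\sin t\,\nu(p).
\]
For fixed $t$, differentiation with respect to $p$ in a direction $X\in E_j$
gives
\begin{equation}\label{eq:parallel}
 X\bigl(\gamma(t)\bigr)=\frac{\sin(\theta_j-t)}{\sin\theta_j}\,X,
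 \qquad
 X\bigl(\gamma'(t)\bigr)=-\frac{\cos(\theta_j-t)}{\sin\theta_j}\,X .
\end{equation}
Define the $i$th focal map, and the velocity at the focal point, by
\[
 F_i(p)=\gamma_p(\theta_i(p)),\qquad \xi_i(p)=\gamma_p'(\theta_i(p)).
\]
Together with $\theta_i$ they determine the normal geodesic:
\begin{equation}\label{eq:recover}
 \gamma_p(t)=\cos\bigl(t-\theta_i(p)\bigr)F_i(p)
            +\sin\bigl(t-\theta_i(p)\bigr)\xi_i(p).
\end{equation}
By \eqref{eq:parallel},
\[
 dF_i(X)=\frac{\sin(\theta_j-\theta_i)}{\sin\theta_j}\,X
          +d\theta_i(X)\,\xi_i\qquad(X\in E_j).
\]
The unit vector $\xi_i$ is orthogonal to $TM$. Using \eqref{eq:dupin} and
\eqref{eq:parallel}, we obtain
\begin{equation}\label{eq:focal-identities}
 \ker dF_i=E_i,\qquad \ip{\xi_i}{dF_i}=d\theta_i,\qquad
 d\xi_i(X)=-\frac{X}{\sin\theta_i}\quad(X\in E_i).
\end{equation}

Thus $F_i$ has constant rank, and the leaves of $E_i$ are the connected
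components of its fibers. In particular they are compact. Their holonomy is
trivial, because $F_i$ is constant on leaves and injective on small
transversals. By Reeb's local stability theorem
\cite[\S2.3]{MoerdijkMrcun}, a compact leaf $L$ with trivial holonomy has
arbitrarily small neighborhoods of the form $L\times B$, with $B$ a ball,
in which the leaves are the sets $L\times\{b\}$. The space $N_i$ of leaves is
therefore a closed connected manifold of dimension $n-m_i\ge1$, and the
projection $\pi_i:M\to N_i$ is a fiber bundle. By \eqref{eq:dupin} and
\eqref{eq:focal-identities},
\[
 F_i=f_i\circ\pi_i,\qquad \theta_i=\vartheta_i\circ\pi_i,
\]
where $f_i:N_i\to S^{n+1}$ is an immersion and $\vartheta_i$ is a smooth
function. We give $N_i$ the metric induced by $f_i$. Its normal bundle
$T^\perp N_i$ in the sphere has rank $m_i+1$, and $\xi^\perp$ denotes the
normal component of a vector $\xi$.

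\section{Leafwise analysis}\label{sec:leaves}

For $y\in N_i$, consider the set of directions
\begin{equation}\label{eq:Sigma}
 \Sigma_i(y)=\bigl\{\xi\in T_{f_i(y)}S^{n+1}:\ |\xi|=1,\
 \ip{\xi}{df_i}=d\vartheta_i\text{ on }T_yN_i\bigr\}.
\end{equation}
The first lemma says that the leaf over $y$ supplies all of these directions.
Put $G_i=df_i(\grad\vartheta_i)$.

\begin{lemma}\label{lem:sphere}
We have $|G_i|<1$ and
\begin{equation}\label{eq:Sigma-sphere}
 \Sigma_i(y)=\bigl\{G_i(y)+\eta:\ \eta\in T_y^\perp N_i,\
 |\eta|^2=1-|G_i(y)|^2\bigr\}.
\end{equation}
These sets form a bundle $\Sigma_i$ of $m_i$-spheres over $N_i$, and
$P_i=(\pi_i,\xi_i):M\to\Sigma_i$ is a finite covering. In particular, $\xi_i$
maps the leaf $\pi_i^{-1}(y)$ onto $\Sigma_i(y)$.
\end{lemma}

\begin{proof}
The linear condition in \eqref{eq:Sigma} says that the tangential component
of $\xi$ is $G_i(y)$. This gives \eqref{eq:Sigma-sphere}. By
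\eqref{eq:focal-identities}, the restriction of $\xi_i$ to $\pi_i^{-1}(y)$ is
an immersion with values in $\Sigma_i(y)$. Hence $\Sigma_i(y)$ contains more
than one point, and $|G_i(y)|<1$.

It follows that $\Sigma_i$ is a closed connected $n$-manifold. The map $P_i$
covers the identity of $N_i$ and is a local diffeomorphism on each fiber. It
is therefore a local diffeomorphism between closed connected manifolds, and
so a finite covering.
\end{proof}

The degree of $P_i$ can exceed one when $m_i=1$, as happens for a multiply
covered torus. We call $M$ \emph{reduced} if every $P_i$ is a diffeomorphism.

\begin{lemma}\label{lem:reduced}
There are a reduced closed proper Dupin hypersurface $x':M'\to S^{n+1}$ with
unit normal $\nu'$ and a finite covering $P:M\to M'$ such that $x=x'\circ P$
and $\nu=\nu'\circ P$.
\end{lemma}

\begin{proof}
Suppose that $P_i$ has degree $k>1$. On $\Sigma_i$, set
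\[
 x'(y,\xi)=\cos\vartheta_i(y)\,f_i(y)-\sin\vartheta_i(y)\,\xi,\qquad
 \nu'(y,\xi)=\sin\vartheta_i(y)\,f_i(y)+\cos\vartheta_i(y)\,\xi .
\]
By \eqref{eq:recover}, $x=x'\circ P_i$ and $\nu=\nu'\circ P_i$. Thus $x'$ is
a closed proper Dupin hypersurface with unit normal $\nu'$. A fixed point of
$x(M)$ has a finite positive number of preimages, and replacing $x$ by $x'$
divides this number by $k$. After finitely many such replacements the
hypersurface is reduced.
\end{proof}

We next describe the normal geodesics near a leaf, just before and just after
they reach the focal point. Put $w_i=G_i/\sqrt{1-|G_i|^2}$, and define
continuous maps
\[
 \Psi_i^\pm:T^\perp N_i\to S^{n+1},\qquad
 \Psi_i^\pm(y,v)=\exp_{f_i(y)}\bigl(v\pm|v|\,w_i(y)\bigr).
\]
If $y=\pi_i(p)$ and $v=s\,\xi_i(p)^\perp$, then
$|v|\,w_i(y)=|s|\,G_i(y)$ by \eqref{eq:Sigma-sphere}. Therefore
\begin{equation}\label{eq:Psi}
 \Psi_i^\pm\bigl(\pi_i(p),s\,\xi_i(p)^\perp\bigr)
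 =\gamma_p\bigl(\theta_i(p)+s\bigr)\qquad\text{if }\pm s\ge0 .
\end{equation}

\begin{proposition}\label{prop:local}
Every point of the zero section of $T^\perp N_i$ has a neighborhood on which
$\Psi_i^\pm$ is injective.
\end{proposition}

\begin{proof}
Fix $y_0\in N_i$, put $z_0=f_i(y_0)$, and trivialize $T^\perp N_i$ near $y_0$
by an orthonormal frame. The smooth map
\[
 \Phi(y,v,r)=\Bigl(\exp_{f_i(y)}\bigl(v\pm r\,w_i(y)\bigr),\,r\Bigr)
 \in S^{n+1}\times\R
\]
has at $(y_0,0,0)$ the invertible differential
\[
 (\dot y,\dot v,\dot r)\longmapsto
 \bigl(df_i(\dot y)+\dot v\pm\dot r\,w_i(y_0),\,\dot r\bigr).
\]
Write its local inverse as $(z,r)\mapsto(Y(z,r),V(z,r),r)$. Since $w_i(y_0)$
is tangent to $N_i$, taking normal components shows that
$\partial_rV(z_0,0)=0$. Hence $|\partial_rV|\le1/2$ on a neighborhood
$U\times(-\delta,\delta)$ of $(z_0,0)$.

Suppose that $(y,v)$ and $(y',v')$ are sufficiently close to $(y_0,0)$ and
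have the same image $z$ under $\Psi_i^\pm$. With $r=|v|$ and $r'=|v'|$, we
have $v=V(z,r)$ and $v'=V(z,r')$. Thus
\[
 |r-r'|\le|v-v'|\le\tfrac12|r-r'| .
\]
So $r=r'$, and the local injectivity of $\Phi$ gives $(y,v)=(y',v')$.
\end{proof}

\section{The focal estimate}\label{sec:focal}

In this section $M$ is reduced. We show that the normal segments between two
consecutive focal points sweep out the sphere exactly once. Their arclength
parameter then defines a function on the sphere.

\begin{proposition}\label{prop:time}
For each $i\in\Z$ there is a $1$-Lipschitz function $u_i:S^{n+1}\to\R$ such
that
\begin{equation}\label{eq:time}
 u_i\bigl(\gamma_p(t)\bigr)=t
 \qquad\bigl(p\in M,\ \theta_i(p)\le t\le\theta_{i+1}(p)\bigr).
\end{equation}
Moreover, $F_i(M)\cap F_{i+1}(M)=\varnothing$, and $x$ is an embedding.
\end{proposition}

\begin{proof}
The set
\[
 C=\{(p,t)\in M\times\R:\ \theta_i(p)\le t\le\theta_{i+1}(p)\}
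\]
is diffeomorphic to $M\times[0,1]$. Collapse its lower boundary onto $N_i$ by
$\pi_i$, and its upper boundary onto $N_{i+1}$ by $\pi_{i+1}$. The resulting
double mapping cylinder $\widehat C$ is a compact connected Hausdorff space.
The map $(p,t)\mapsto\gamma_p(t)$ descends to a continuous map
$\Gamma:\widehat C\to S^{n+1}$, equal to $f_i$ on $N_i$ and to $f_{i+1}$ on
$N_{i+1}$.

We claim that $\Gamma$ is a local homeomorphism. If
$\theta_i(p)<t<\theta_{i+1}(p)$, then $\sin(\theta_j(p)-t)\ne0$ for all $j$,
and $\gamma_p'(t)$ is orthogonal to $T_pM$. By \eqref{eq:parallel}, $\Gamma$
is a local diffeomorphism at $(p,t)$. Next, $P_i$ is a diffeomorphism, so
\eqref{eq:Sigma-sphere} shows that
\[
 (p,t)\longmapsto\bigl(\pi_i(p),(t-\theta_i(p))\,\xi_i(p)^\perp\bigr)
\]
identifies a neighborhood of $N_i$ in $\widehat C$ with an open disk bundle
in $T^\perp N_i$. By \eqref{eq:Psi}, this identification carries $\Gamma$ to
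$\Psi_i^+$. In the same way, $\Gamma$ corresponds to $\Psi_{i+1}^-$ near
$N_{i+1}$. Both normal bundles are manifolds of dimension $n+1$, so the claim
follows from Proposition~\ref{prop:local} and invariance of domain.

By compactness, $\Gamma$ is a covering. The sphere is simply connected and
$\widehat C$ is connected, so $\Gamma$ is a homeomorphism. In particular,
$F_i(M)$ and $F_{i+1}(M)$ are disjoint. Taking $i=0$ and $t=0$ shows that $x$
is injective, and hence an embedding.

By \eqref{eq:dupin}, the coordinate $t$ descends to a continuous function on
$\widehat C$. Set $u_i=t\circ\Gamma^{-1}$; then \eqref{eq:time} holds. The
function $u_i$ is smooth outside the compact set $Z=F_i(M)\cup F_{i+1}(M)$.
There \eqref{eq:parallel} gives $\ip{d\Gamma}{\gamma_p'(t)}=dt$, so the
gradient of $u_i$ is the unit vector $\gamma_p'(t)$.

It remains to pass across $Z$. The manifolds $N_i$ and $N_{i+1}$ have
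dimension at most $n-1$. If $z\notin Z\cup(-Z)$, the great circles through
$z$ that meet $Z$ therefore fill a set of measure zero. For every $z'\ne-z$
outside this set, the minimizing segment from $z$ to $z'$ avoids $Z$, and
integration along it gives $|u_i(z)-u_i(z')|\le\dist(z,z')$. Such pairs
$(z,z')$ are dense, so the inequality holds for all pairs by continuity.
\end{proof}

\begin{proposition}\label{prop:focal}
For all $p,q\in M$ and $i\in\Z$,
\begin{equation}\label{eq:focal-estimate}
 -\dist\bigl(F_i(p),F_{i+1}(q)\bigr)
 <\theta_{i+1}(q)-\theta_i(p)
 \le\dist\bigl(F_i(p),F_{i+1}(q)\bigr).
\end{equation}
The upper bound is attained when $p=q$.
\end{proposition}

\begin{proof}
Let $\rho=\dist(F_i(p),F_{i+1}(q))$. By Proposition~\ref{prop:time}, we have
$\rho>0$ and
\[
 |\theta_{i+1}(q)-\theta_i(p)|=|u_i(F_{i+1}(q))-u_i(F_i(p))|\le\rho .
\]
For $p=q$, the segment of $\gamma_p$ between the two focal points has length
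less than $\pi$ by \eqref{eq:gaps}. It is minimizing, so the upper bound is
attained.

Suppose that $\theta_i(p)-\theta_{i+1}(q)=\rho$. Let
$c:[0,\rho]\to S^{n+1}$ be a minimizing unit speed geodesic from $F_{i+1}(q)$
to $F_i(p)$. By Lemma~\ref{lem:sphere}, the leaf of $E_i$ through $p$
contains a point $p'$ with $\xi_i(p')\ne c'(\rho)$. For small $\delta>0$, put
$z=\gamma_{p'}(\theta_i(p)+\delta)$. Then \eqref{eq:time} gives
\[
 u_i(z)-u_i(F_{i+1}(q))=\rho+\delta .
\]
However, $c$ followed by $\gamma_{p'}$ joins $F_{i+1}(q)$ to $z$ by a path of
length $\rho+\delta$ which has a corner. Hence
$\dist(F_{i+1}(q),z)<\rho+\delta$, contrary to the Lipschitz bound.
\end{proof}

\section{Shortest chords and the focal radii}\label{sec:chords}

There is a chord of length $s>0$ from $q$ to $p$ precisely when
\begin{equation}\label{eq:chord}
 \gamma_p(t)=\gamma_q(t+s)\qquad(t\in\R).
\end{equation}
The lower bound in \eqref{eq:focal-estimate} will produce short chords, and
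the upper bound will compare the focal radii $\theta_i$ at their ends. In the
next two propositions $M$ is still reduced.

\begin{proposition}\label{prop:existence}
For each $i\in\Z$ there is a chord of length at most
$2\min_M(\theta_{i+1}-\theta_i)$.
\end{proposition}

\begin{proof}
On the compact manifold $N_i\times N_{i+1}$, consider the continuous function
\[
 D(y,y')=\vartheta_{i+1}(y')-\vartheta_i(y)
         +\dist\bigl(f_i(y),f_{i+1}(y')\bigr).
\]
By Proposition~\ref{prop:focal}, $D$ is positive and
$D\circ(\pi_i,\pi_{i+1})=2(\theta_{i+1}-\theta_i)$ on $M$. Its minimum $s$
therefore satisfies
\[
 0<s\le2\min_M(\theta_{i+1}-\theta_i).
\]
We show that $s$ is the length of a chord. Let $(y,y')$ be a minimum point,
and put $\rho=\dist(f_i(y),f_{i+1}(y'))$. Proposition~\ref{prop:time} gives
$\rho>0$.

Suppose that $\rho=\pi$. Since $\dim N_i\ge1$, there is a unit speed curve
$\alpha$ in $N_i$ with $\alpha(0)=y$ and $d\vartheta_i(\alpha'(0))\ge0$. As
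$r\downarrow0$, the distance from $f_i(\alpha(r))$ to
$f_{i+1}(y')=-f_i(y)$ is $\pi-r+o(r)$. Thus $D(\alpha(r),y')\le s-r+o(r)$,
which contradicts minimality.

Hence $0<\rho<\pi$, and $D$ is smooth near $(y,y')$. Let $c:\R\to S^{n+1}$ be
the unit speed geodesic with $c(0)=f_{i+1}(y')$ and $c(\rho)=f_i(y)$. By the
first variation of arclength, the equation $dD=0$ reads
\[
 \ip{c'(\rho)}{df_i}=d\vartheta_i\quad\text{at }y,\qquad
 \ip{c'(0)}{df_{i+1}}=d\vartheta_{i+1}\quad\text{at }y'.
\]
In other words, $c'(\rho)\in\Sigma_i(y)$ and $c'(0)\in\Sigma_{i+1}(y')$.
Lemma~\ref{lem:sphere} provides points $p\in\pi_i^{-1}(y)$ and
$q\in\pi_{i+1}^{-1}(y')$ with $\xi_i(p)=c'(\rho)$ and $\xi_{i+1}(q)=c'(0)$.
By \eqref{eq:recover},
\[
 \gamma_p(t)=c\bigl(t-\theta_i(p)+\rho\bigr),\qquad
 \gamma_q(t)=c\bigl(t-\theta_{i+1}(q)\bigr).
\]
Since $s=\theta_{i+1}(q)-\theta_i(p)+\rho$, this is \eqref{eq:chord}.
\end{proof}

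\begin{proposition}\label{prop:ends}
If there is a chord of length $s$ from $q$ to $p$, then
\[
 \theta_{i+1}(q)-\theta_i(p)\le\frac s2\qquad\text{for every }i\in\Z .
\]
\end{proposition}

\begin{proof}
Put $a=\theta_{i+1}(q)-\theta_i(p)$. By \eqref{eq:chord}, the points
\[
 F_i(p)=\gamma_q(\theta_i(p)+s),\qquad
 F_{i+1}(q)=\gamma_q(\theta_{i+1}(q))
\]
are joined by an arc of $\gamma_q$ of length $|a-s|$.
Proposition~\ref{prop:focal} gives $a\le|a-s|$. Because $s>0$, this excludes
$a\ge s$. Hence $a\le s-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
The covering in Lemma~\ref{lem:reduced} preserves normal geodesics and
principal curvatures, so we may assume that $M$ is reduced. Every normal
geodesic gives a chord of length $2\pi$. There is no chord of length
$s\le\min_M\theta_1$, since $u_0(\gamma_q(s))=s$ for such $s$, whereas $u_0$
vanishes on $x(M)$. By compactness of $M$, a shortest chord exists. Let it
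run from $q$ to $p$ and have length $\ell$.
Propositions~\ref{prop:ends} and~\ref{prop:existence} give the two
inequalities in \eqref{eq:chord-main}.

We now add these inequalities over the principal distributions,
$i=1,\ldots,g$. Using $\theta_{g+1}=\theta_1+\pi$ and \eqref{eq:gaps}, we
obtain
\begin{equation}\label{eq:sum}
 0\le\pi-\frac{g\ell}{2}
 \le\sum_{i=1}^g\bigl(\theta_i(p)-\theta_i(q)\bigr).
\end{equation}
In particular, $\ell\le2\pi/g$. If $M$ is isoparametric, the right-hand side
of \eqref{eq:sum} vanishes, and $\ell=2\pi/g$.

Conversely, suppose that $\ell=2\pi/g$. At every point, the $g$ gaps
$\theta_{i+1}-\theta_i$ are at least $\pi/g$ and have sum $\pi$. They all
equal $\pi/g$, so $d\theta_1=\cdots=d\theta_g$. By \eqref{eq:dupin}, this
one-form vanishes on every $E_i$. Hence all $\theta_i$ are constant.
\end{proof}

\section{From the chord estimate to rigidity}\label{sec:rigidity}

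Let $g\ge2$, and fix a shortest chord, of length $\ell$, from $q$ to $p$.
The two inequalities in \eqref{eq:chord-main} combine to give
\begin{equation}\label{eq:ordered}
 \theta_i(q)\le\theta_{i-1}(p)+\frac\ell2\le\theta_i(p)
 \qquad(1\le i\le g).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:two-point} and~\ref{thm:cmc}]
Suppose that $M$ is not isoparametric. Then $g\ge2$, and $\ell<2\pi/g$ by
Theorem~\ref{thm:chord}. By \eqref{eq:sum}, we have
$\theta_i(q)<\theta_i(p)$ for at least one $i$. The cotangent is strictly
decreasing on $(0,\pi)$, so \eqref{eq:ordered} yields \eqref{eq:two-point},
with strict inequality for this $i$. Every strictly increasing function of
$(\kappa_1,\ldots,\kappa_g)$ is therefore larger at $q$ than at $p$. This
proves Theorem~\ref{thm:two-point}. Theorem~\ref{thm:cmc} is the case
$W=\sum_im_i\kappa_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quantitative}]
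We may assume $g\ge2$. Put $\varepsilon=\pi-g\ell/2$. Since $\cot'\le-1$,
the inequalities \eqref{eq:ordered} and \eqref{eq:sum} imply
\[
 n\bigl(H(q)-H(p)\bigr)
 \ge\sum_{i=1}^gm_i\bigl(\theta_i(p)-\theta_i(q)\bigr)\ge m\varepsilon .
\]
At any point of $M$, the numbers $a_k=\theta_{k+1}-\theta_k-\ell/2$,
$1\le k\le g$, are nonnegative and have sum $\varepsilon$. Thus
\[
 \theta_j-\theta_i-\frac{(j-i)\pi}{g}
 =\sum_{k=i}^{j-1}a_k-\frac{(j-i)\varepsilon}{g}
\]
is a difference of two numbers in $[0,\varepsilon]$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiple}]
Let $X,Y$ be local orthonormal sections of $E_i$. The Codazzi equation gives
\[
 d\kappa_i(X)=\ip{(\nabla_XA)Y}{Y}=\ip{(\nabla_YA)X}{Y}
 =d\kappa_i(Y)\ip XY=0 .
\]
Since $m_i\ge2$, every unit vector of $E_i$ occurs as such an $X$. So $M$ is
proper Dupin, and Theorem~\ref{thm:cmc} applies.
\end{proof}

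\begin{proof}[Proof of Corollary~\ref{cor:focal}]
Let $M$ be the unit normal bundle of $N$, which is closed and connected. For
small $r>0$, it is immersed as the tube
\[
 x(y,\xi)=\cos r\,y+\sin r\,\xi,\qquad
 \nu(y,\xi)=-\sin r\,y+\cos r\,\xi .
\]
Its principal curvatures are $-\cot r$, along the fibers, and $h(\mu)$, where
$\mu$ runs over the eigenvalues of the shape operator $A_\xi$ of $N$ and
\begin{equation}\label{eq:tube}
 h(\mu)=\frac{\sin r+\mu\cos r}{\cos r-\mu\sin r}\qquad(\mu<\cot r).
\end{equation}
The function $h$ is strictly increasing and greater than $-\cot r$. Hence
$\kappa_g=-\cot r$, and minimality of $N$ shows that the strictly increasing
function
\[
 W=\kappa_g+\sum_{i=1}^{g-1}m_i\,h^{-1}(\kappa_i)=-\cot r+\tr A_\xi
\]
is constant on $M$. By Theorem~\ref{thm:two-point}, $M$ is isoparametric, and
its image is embedded by Lemma~\ref{lem:reduced} and
Proposition~\ref{prop:time}. Since $\theta_0=-r$, the image of $N$ is the
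focal submanifold $F_0(M)$.
\end{proof}

We end with the two examples announced in the introduction. Both come from
Pinkall's constructions \cite{Pinkall}, applied to the minimal Clifford torus
$T\subset S^3$, whose principal curvatures are $\pm1$.

\begin{example}\label{ex:local}
The hypersurface $(y,r)\mapsto(\sin r\,y,\cos r)$ of $S^4$, with $y\in T$ and
$0<r<\pi$, has principal curvatures $\pm1/\sin r$ along $T$ and $0$ along
$\partial_r$. It is minimal and proper Dupin, but not isoparametric. So
closedness cannot be omitted from Theorem~\ref{thm:cmc}.
\end{example}

\begin{example}\label{ex:nonproper}
Regard $T$ as a surface in $S^4$. For a unit normal $\xi$ at angle $\varphi$
to the normal of $T$ in $S^3$, the eigenvalues of $A_\xi$ are
$\pm\cos\varphi$. By \eqref{eq:tube}, a thin tube around $T$ has principal
curvatures
\[
 h(|\cos\varphi|)\ge h(-|\cos\varphi|)>-\cot r .
\]
This closed hypersurface is Dupin, but it is not proper, because the first
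two curvatures coincide where $\cos\varphi=0$. The second decreases whenever
the first increases. No pair of points therefore satisfies
\eqref{eq:two-point} with a strict inequality, and properness cannot be
omitted from Theorem~\ref{thm:two-point}.
\end{example}

\end{document}
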